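\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\title{The maximum number of edges in a graph without\\ triangles and $K_{2,t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbidding an odd cycle of length at least five together with $K_{2,t}$ lowers the Tur\'an number of $K_{2,t}$ by a factor $\sqrt2$, to its bipartite value. We prove that forbidding the triangle costs asymptotically nothing:
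\[
\ex(n,\{C_3,K_{2,t}\})=\Bigl(\frac12+o(1)\Bigr)\sqrt t\,n^{3/2}
\]
as $t\to\infty$, uniformly for $n\ge400t^2$. For every fixed $t\ge3$ we determine the coefficient of $n^{3/2}$ to within $3/4$. The earlier lower bound for large $t$, due to Allen, Keevash, Sudakov and Verstra\"ete, exceeds the bipartite value by a factor tending to $1$. Our factor tends to $\sqrt2$, which is best possible.

As applications, we obtain the asymptotics for large $t$ of the induced Tur\'an number $\ex(n,\{\text{ind-}K_{2,t},C_3\})$ and of the maximum number of pentagons in a $\{C_3,K_{2,t}\}$-free graph.
\end{abstract}

\section{Introduction}

For a family $\mathcal F$ of graphs, the Tur\'an number $\ex(n,\mathcal F)$ is the largest number of edges in an $n$-vertex graph with no subgraph in $\mathcal F$. We write $z(n,\mathcal F)$ for the same maximum taken over bipartite graphs. One of the few bipartite graphs for which both functions are known asymptotically is $K_{2,t}$. The bound of K\H ov\'ari, S\'os and Tur\'an \cite{KST} and the construction of F\"uredi \cite{Fur} give, for fixed $t\ge2$,
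\begin{equation}\label{eq:known}
\ex(n,K_{2,t})=\Bigl(\frac{\sqrt{t-1}}2+o(1)\Bigr)n^{3/2},\qquad
z(n,K_{2,t})=\Bigl(\frac{\sqrt{t-1}}{2\sqrt2}+o(1)\Bigr)n^{3/2}.
\end{equation}
When an odd cycle is forbidden as well, the answer lies between these two values, and the problem is to locate it.

For cycles of length at least five this is well understood. Erd\H os and Simonovits \cite{ES} proved that $\ex(n,\{C_4,C_5\})$ is asymptotic to $z(n,C_4)$. Keevash, Sudakov and Verstra\"ete \cite{KSV} extended this to longer odd cycles, and Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} extended it to every $K_{2,t}$. Recently Cui, Gy\H ori, Zhang and Zhu \cite{CGZZ} determined $\ex(n,K_3,C_5)$ asymptotically, which solves a problem of Bollob\'as and Gy\H ori \cite{BG}. Their proof also rests on the fact that excluding pentagons from a graph of density about $n^{-1/2}$ leads to a bipartite extremal structure.

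The triangle is the remaining case. Erd\H os \cite{Erd75} conjectured that $\ex(n,\{C_3,C_4\})$ is also asymptotic to $z(n,C_4)$. Parsons \cite{Par} and Ma and Yang \cite{MY} improved the bipartite bound in lower order terms. The conjecture was recently disproved by Howe, Huffman, Kohlmeyer and Kruer \cite{HHKK} and by Nagy \cite{Nagy}, who showed that the ratio exceeds $1.00078$ for all large $n$. For $t>2$, the best bound we know of that holds for all large $n$ is the following.

\begin{theorem}[Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV}]\label{thm:AKSV}
For every integer $j\ge1$,
\[
\liminf_{n\to\infty}\frac{\ex(n,\{C_3,K_{2,2j+1}\})}{z(n,K_{2,2j+1})}\ge\frac{j+1}{\sqrt{j(j+2)}}.
\]
\end{theorem}

The right-hand side is at most $2/\sqrt3$ and tends to $1$ as $j$ grows, while the upper bound from \eqref{eq:known} is $\sqrt2$. One exceptional family should also be mentioned. For $q$ an odd power of $2$, de Caen, Mathon and Moorhouse \cite{CMM} constructed distance-regular graphs of degree $2q-1$ on $2q^2$ vertices with no triangle and no $K_{2,3}$. These reach the ratio $\sqrt2$ for $t=3$ along a sparse sequence of orders.

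We show that for large $t$ the answer is at the upper end of the range.

\begin{theorem}\label{thm:main}
As $t\to\infty$, uniformly for $n\ge400t^2$,
\[
\ex(n,\{C_3,K_{2,t}\})=\Bigl(\frac12+o(1)\Bigr)\sqrt t\,n^{3/2}=(1+o(1))\ex(n,K_{2,t}).
\]
\end{theorem}

For fixed $t$ the error is bounded by an absolute constant times $n^{3/2}$.

\begin{theorem}\label{thm:fixed}
Let $t\ge3$, and let $m$ be the largest integer with $m(m+1)\le t-1$. Then
\[
\frac{\sqrt t}2-\frac34<\frac m2\le\liminf_{n\to\infty}\frac{\ex(n,\{C_3,K_{2,t}\})}{n^{3/2}}
\le\limsup_{n\to\infty}\frac{\ex(n,\{C_3,K_{2,t}\})}{n^{3/2}}\le\frac{\sqrt{t-1}}2.
\]
\end{theorem}

Thus the ratio to $z(n,K_{2,t})$ is asymptotically at least $\sqrt2-O(t^{-1/2})$. For $t=m^2+m+1$ our bound on the ratio is $\sqrt{2m/(m+1)}$, which exceeds $2/\sqrt3$ already for $t=13$.

Some upper restriction on $t$ is needed in Theorem~\ref{thm:main}, because for linear $t$ the bipartite value returns.

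\begin{proposition}\label{prop:linear}
Fix $0<c\le1/2$ and let $t=\lceil cn\rceil$. Then
$\ex(n,\{C_3,K_{2,t}\})=\bigl(\frac1{2\sqrt2}+o(1)\bigr)\sqrt t\,n^{3/2}$.
\end{proposition}

Our results do not give the exact coefficient for any fixed $t$, and they say nothing new about $t=2$, the problem of girth five.

The construction joins two points of a sphere over a finite field when their distance is one of $m$ chosen values. Graphs with a single distance are classical; see \cite{BST}. The use of quadratic non-residues to exclude triangles goes back to Parsons \cite{Par} and also underlies Theorem~\ref{thm:AKSV}. The difficulty with several distances is that two circles meet in one point on average but in two points at worst. Two vertices therefore have about $m^2$ common neighbors on average, but possibly $2m^2$, and this loses exactly the factor $\sqrt2$. We choose the distances from a coset of a cyclic group of angles. The deviation from the average is then the negative of a square, up to a term of order $m$. So the number of common neighbors can fall to zero, as it does on every edge, but it cannot rise much above the average.

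\subsection{Applications}

Loh, Tait, Timmons and Zhou \cite{LTTZ} introduced the function $\ex(n,\{\text{ind-}F,H\})$, in which $F$ is forbidden only as an induced subgraph. For $k\ge2$, the asymptotic value of $\ex(n,\{\text{ind-}K_{2,t},C_{2k+1}\})$ was found by Ergemlidze, Gy\H ori and Methuku \cite{EGM}, apart from the case $t=k=2$, which was settled in \cite{CGZZ}. We obtain the case $k=1$ for large $t$.

\begin{theorem}\label{thm:induced}
As $t\to\infty$, uniformly for $n\ge400t^2$,
\[
\ex(n,\{\text{\rm ind-}K_{2,t},C_3\})=\Bigl(\frac12+o(1)\Bigr)\sqrt t\,n^{3/2}.
\]
\end{theorem}

The second application is a sparse form of the pentagon problem of Erd\H os. A triangle-free graph has at most $(n/5)^5$ pentagons \cite{Grz,HHKNR}, a small fraction of the number in $K_n$. Gerbner and Palmer \cite{GP} showed that, for fixed $t$, the maximum number of pentagons in a $K_{2,t}$-free graph is $(\frac1{10}+o(1))((t-1)n)^{5/2}$. In this setting, excluding triangles makes no asymptotic difference for large $t$.

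\begin{theorem}\label{thm:pentagons}
Let $t\to\infty$ and $n\ge400t^2$. The maximum number of pentagons in an $n$-vertex $\{C_3,K_{2,t}\}$-free graph is $(\frac1{10}+o(1))(tn)^{5/2}$. Every $\{C_3,K_{2,t}\}$-free graph with $n$ vertices and $(\frac12-o(1))\sqrt t\,n^{3/2}$ edges attains this asymptotic value, and each of its bipartite subgraphs contains at most a $\frac12+o(1)$ fraction of its edges.
\end{theorem}

Section~\ref{sec:prelim} collects standard tools and states the construction to which the main theorems reduce. In Section~\ref{sec:sphere} we define the graph and show that it is triangle-free. Section~\ref{sec:codegree} bounds its codegrees. Theorems~\ref{thm:main} and~\ref{thm:fixed} and Proposition~\ref{prop:linear} are proved in Section~\ref{sec:completion}, and the applications in Section~\ref{sec:applications}.

\section{Preliminaries and a reduction}\label{sec:prelim}

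Write $\codeg(x,z)$ for the number of common neighbors of $x$ and $z$. A graph is $K_{2,t}$-free if and only if $\codeg(x,z)\le t-1$ whenever $x\ne z$. All our upper bounds for sparse graphs come from the usual count of paths of length two.

\begin{lemma}[\cite{KST}]\label{lem:KST}
If $G$ is a $K_{2,t}$-free graph on $n$ vertices, then
\[
\sum_vd(v)^2\le tn^2\qquad\text{and}\qquad e(G)\le\frac{\sqrt{t-1}}2\,n^{3/2}+\frac n2.
\]
\end{lemma}

\begin{proof}
We have $\sum_vd(v)(d(v)-1)\le(t-1)n(n-1)$. Adding $\sum_vd(v)\le n^2$ gives the first bound. By convexity the average degree $d$ satisfies $d(d-1)\le(t-1)n$, so $d\le\sqrt{(t-1)n}+1$.
\end{proof}

For an odd prime power $q$, let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. The equation $s^2=a$ has $1+\chi(a)$ solutions in $\F_q$. If $q=p^2$, then
\begin{equation}\label{eq:subfield}
\chi(a)=1\qquad\text{for every }a\in\F_p\setminus\{0\},
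\end{equation}
because $a^{(q-1)/2}=(a^{p-1})^{(p+1)/2}=1$. In particular, $\chi(-1)=1$ in this case.

\begin{lemma}[{see \cite[Chapter 6]{LN}}]\label{lem:binary}
Let $Q$ be a quadratic form on $\F_q^2$, $q$ odd, with determinant $D\ne0$. For $a\ne0$, the equation $Q(w)=a$ has $q-\chi(-D)$ solutions. If $\chi(-D)=-1$, then $Q(w)=0$ only for $w=0$.
\end{lemma}

The next lemma is an immediate consequence of the Siegel--Walfisz theorem.

\begin{lemma}[{see \cite[Chapter 22]{Dav}}]\label{lem:primes}
For every $0<\delta<1$ there is $x_0$ such that the following holds. If $x\ge x_0$, $1\le k\le(\log x)^2$ and $\gcd(a,k)=1$, then $[(1-\delta)x,x]$ contains a prime $p\equiv a\pmod k$.
\end{lemma}

\begin{lemma}[{see \cite[Theorems 2.1 and 2.10]{JLR}}]\label{lem:tail}
Let $X$ be binomial or hypergeometric with $\mathbb EX\le\mu$, and let $0<\delta\le1$. Then $\mathbb P(X\ge(1+\delta)\mu)\le\exp(-\delta^2\mu/3)$.
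\end{lemma}

The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:fixed} reduce to the following statement.

\begin{proposition}\label{prop:construction}
Let $m\ge1$, let $p$ be a prime with $p\equiv1\pmod{2m+1}$, and put $q=p^2$. There is a triangle-free, $m(q+1)$-regular graph on $q(q-1)$ vertices in which any two distinct vertices have at most $m(m+1)$ common neighbors.
\end{proposition}

\section{A triangle-free graph on a sphere}\label{sec:sphere}

Fix $m,p,q$ as in Proposition~\ref{prop:construction} and put $k=2m+1$. Note that $p$ is odd. Choose $\zeta\in\F_p$ of multiplicative order $k$, and define
\[
c_s=\frac{\zeta^s+\zeta^{-s}}2\in\F_p\qquad(s\in\Z_k).
\]
These numbers play the role of $\cos(2\pi s/k)$.

\begin{lemma}\label{lem:cos}
\begin{enumerate}
\item[(a)] We have $c_s=c_{s'}$ if and only if $s=\pm s'$. Moreover, $c_s\ne-c_{s'}$ for all $s,s'\in\Z_k$.
\item[(b)] For all $i,j\in\Z_k$ and $\gamma\in\F_q$,
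\[
1-\gamma^2-c_i^2-c_j^2+2\gamma c_ic_j=-(\gamma-c_{i+j})(\gamma-c_{i-j}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero $u,v$, the equality $u+u^{-1}=v+v^{-1}$ holds exactly when $v=u^{\pm1}$. This gives the first claim of (a). It also shows that $c_s=-c_{s'}$ would imply $\zeta^s=-\zeta^{\pm s'}$. Raising to the odd power $k$ would then give $1=-1$.

For (b), expand the right-hand side and use
\[
c_{i+j}+c_{i-j}=2c_ic_j,\qquad
c_{i+j}c_{i-j}=\frac{c_{2i}+c_{2j}}2=c_i^2+c_j^2-1.\qedhere
\]
\end{proof}

Since $c_0=1$, part (a) shows that $c_1,\ldots,c_m$ are distinct and different from $\pm1$.

Choose a non-square $\nu\in\F_q$. On $\F_q^3$ define
\[
B(x,y)=x_1y_1+x_2y_2+\nu x_3y_3,\qquad V=\{x\in\F_q^3:B(x,x)=1\}.
\]
The Gram determinant of any basis of $\F_q^3$ is $\nu$ times a nonzero square, so it is a non-square. Let $G$ be the graph on $V$ in which
\[
xy\in E(G)\quad\Longleftrightarrow\quad B(x,y)\in\{-c_1,\ldots,-c_m\}.
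\]
As $-c_i\ne\pm1$, the graph has no loops, and $x$ is never adjacent to $-x$.

\begin{lemma}\label{lem:regular}
The graph $G$ has $q(q-1)$ vertices and is $m(q+1)$-regular. If $x,z\in V$ and $z\ne\pm x$, then $B(x,z)\ne\pm1$.
\end{lemma}

\begin{proof}
For every $x_3\in\F_q$ we have $1-\nu x_3^2\ne0$. Since $\chi(-1)=1$, Lemma~\ref{lem:binary} shows that $x_1^2+x_2^2=1-\nu x_3^2$ has $q-1$ solutions. Hence $|V|=q(q-1)$.

Fix $x\in V$ and $\alpha\in\F_q$. The points $y\in V$ with $B(x,y)=\alpha$ are the vectors $\alpha x+w$ with $w\in x^\perp$ and $B(w,w)=1-\alpha^2$. Adding $x$ to a basis of $x^\perp$ gives a basis of $\F_q^3$ with the same Gram determinant. So the form on $x^\perp$ has non-square determinant $D$, and $\chi(-D)=-1$. By Lemma~\ref{lem:binary}, there are $q+1$ such points $y$ when $\alpha\ne\pm1$, and only the point $\alpha x$ when $\alpha=\pm1$. Both remaining claims follow.
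\end{proof}

Next we count the points on two circles.

\begin{lemma}\label{lem:circles}
Let $x,z\in V$ with $z\ne\pm x$, and put $\gamma=B(x,z)$. For $\alpha,\beta\in\F_q$, the number of $y\in V$ with $B(x,y)=\alpha$ and $B(z,y)=\beta$ is $1-\chi(\Delta)$, where
\[
\Delta=1-\alpha^2-\beta^2-\gamma^2+2\alpha\beta\gamma.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, the Gram determinant $1-\gamma^2$ of $x,z$ is nonzero. Hence $x,z$ span a nondegenerate plane. Let $w$ span its orthogonal complement. Then $x,z,w$ is a basis, so $(1-\gamma^2)B(w,w)$ is a non-square.

The solutions of the two linear equations are $y=y_0+sw$ with $s\in\F_q$, where
\[
y_0=\frac{(\alpha-\gamma\beta)x+(\beta-\gamma\alpha)z}{1-\gamma^2},\qquad
B(y_0,y_0)=\frac{\alpha^2+\beta^2-2\alpha\beta\gamma}{1-\gamma^2}.
\]
The condition $B(y,y)=1$ becomes
\[
s^2=\frac{\Delta}{(1-\gamma^2)B(w,w)}.
\]
The denominator is a non-square, so this equation has $1-\chi(\Delta)$ solutions.
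\end{proof}

\begin{lemma}\label{lem:formula}
Let $x,z\in V$ with $z\ne\pm x$, and put $\varepsilon_s=\chi(B(x,z)-c_s)$ for $s\in\Z_k$. Then
\begin{equation}\label{eq:formula}
\codeg(x,z)=m^2-\sum_{i=1}^m\sum_{j=1}^m\varepsilon_{i+j}\varepsilon_{i-j}.
\end{equation}
In particular, $G$ is triangle-free.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:circles} with $\alpha=-c_i$ and $\beta=-c_j$. By Lemma~\ref{lem:cos}(b) and $\chi(-1)=1$, we have $\chi(\Delta)=\varepsilon_{i+j}\varepsilon_{i-j}$. Summing over $1\le i,j\le m$ gives \eqref{eq:formula}.

Now let $xz$ be an edge, with $B(x,z)=-c_\ell$. Then $z\ne\pm x$. For every $s$, the element $-c_\ell-c_s$ lies in $\F_p$ and is nonzero by Lemma~\ref{lem:cos}(a). By \eqref{eq:subfield}, all $\varepsilon_s$ equal $1$. Thus $\codeg(x,z)=0$.
\end{proof}

\section{The codegree estimate}\label{sec:codegree}

Bounding the terms of \eqref{eq:formula} one at a time gives only $\codeg(x,z)\le2m^2$. The following inequality removes the factor $2$ without using any information about the individual signs.

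\begin{lemma}\label{lem:square}
Let $k=2m+1$, and let $\varepsilon_s\in\{-1,0,1\}$ for $s\in\Z_k$ satisfy $\varepsilon_{-s}=\varepsilon_s$ and $\varepsilon_0\ne0$. Then
\[
\sum_{i=1}^m\sum_{j=1}^m\varepsilon_{i+j}\varepsilon_{i-j}\ge-m.
\]
\end{lemma}

\begin{proof}
Denote the double sum by $S$, and put $\sigma=\sum_{s\in\Z_k}\varepsilon_s$. Since $k$ is odd, the map $(i,j)\mapsto(i+j,i-j)$ is a bijection of $\Z_k^2$. Therefore
\[
\sum_{i,j\in\Z_k}\varepsilon_{i+j}\varepsilon_{i-j}=\sigma^2.
\]
The summand is unchanged when $i$ is replaced by $-i$ or $j$ by $-j$. So the terms with $i\ne0$ and $j\ne0$ contribute $4S$. The terms with $i=0$ contribute $\sum_s\varepsilon_s^2$, as do the terms with $j=0$. The term $i=j=0$ belongs to both groups and equals $1$. Hence
\[
4S=\sigma^2+1-2\sum_{s\in\Z_k}\varepsilon_s^2.
\]
The integer $\sigma=\varepsilon_0+2(\varepsilon_1+\cdots+\varepsilon_m)$ is odd, so $\sigma^2\ge1$. It follows that $4S\ge2-2k=-4m$.
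\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
By Lemmas~\ref{lem:regular} and~\ref{lem:formula}, it remains to bound $\codeg(x,z)$ for distinct $x,z\in V$.

If $z=-x$, then a common neighbor $y$ would satisfy $B(x,y)=-c_i$ and $B(x,y)=c_j$ for some $i,j$. This contradicts Lemma~\ref{lem:cos}(a), so $\codeg(x,z)=0$.

Otherwise $B(x,z)\ne1=c_0$ by Lemma~\ref{lem:regular}, and so $\varepsilon_0\ne0$. Also $\varepsilon_{-s}=\varepsilon_s$, because $c_{-s}=c_s$. Now \eqref{eq:formula} and Lemma~\ref{lem:square} give $\codeg(x,z)\le m^2+m$.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:fixed}, including the one for $\ex(n,K_{2,t})$, follow from Lemma~\ref{lem:KST}. For the lower bounds, let $m(t)$ be the largest integer $m$ with $m(m+1)\le t-1$. For this $m$ we have $t\le(m+1)(m+2)<(m+\frac32)^2$, so
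\begin{equation}\label{eq:m}
\sqrt t-\tfrac32<m(t)<\sqrt t.
\end{equation}

\begin{lemma}\label{lem:small}
Let $0<\delta<1$. If $n$ is sufficiently large in terms of $\delta$ and $3\le t\le(\log n)^2$, then
\[
\ex(n,\{C_3,K_{2,t}\})\ge\frac{m(t)}2\bigl((1-\delta)^6n^{3/2}-n^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Put $m=m(t)$ and $x=n^{1/4}$. For large $n$ we have $2m+1\le2\log n+1\le(\log x)^2$. By Lemma~\ref{lem:primes}, there is a prime $p\equiv1\pmod{2m+1}$ in $[(1-\delta)x,x]$. Let $q=p^2$, so that $(1-\delta)^2\sqrt n\le q\le\sqrt n$.

The graph of Proposition~\ref{prop:construction} is $\{C_3,K_{2,t}\}$-free. It has at most $n$ vertices and exactly $m(q^3-q)/2$ edges. Adding isolated vertices proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Apply Lemma~\ref{lem:small} with $t$ fixed, let $n\to\infty$ and then $\delta\to0$, and use \eqref{eq:m}.
\end{proof}

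\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta<1/10$, and let $t$ be large in terms of $\delta$. Since $n\ge400t^2$, the number $n$ is large as well. If $t\le(\log n)^2$, then Lemma~\ref{lem:small} and \eqref{eq:m} give the lower bound $(\frac12-O(\delta))\sqrt t\,n^{3/2}$.

Suppose that $t>(\log n)^2$. We take a random induced subgraph of a larger graph. As $n/t\ge20\sqrt n$, Lemma~\ref{lem:primes} provides a prime $p\equiv3\pmod4$ with
\begin{equation}\label{eq:p}
\frac{1+\delta}4\sqrt{\frac nt}\le p\le\frac{1+3\delta}4\sqrt{\frac nt}.
\end{equation}
Put $m=(p-3)/4$. Then $2m+1=(p-1)/2$ divides $p-1$. Let $G$ be the graph of Proposition~\ref{prop:construction}, and let $N=q(q-1)=p^4-p^2$ be its order. By \eqref{eq:p}, we have $p^4\ge n^2/(256t^2)\ge\frac{400}{256}n$ and $p^2\le n$. Hence $n\le N\le n^2$.

Choose a uniformly random $n$-element set $U\subseteq V(G)$. Two distinct vertices of $G$ have at most $m(m+1)\le(p^2-1)/16$ common neighbors. The number of these that lie in $U$ is hypergeometric, with mean at most
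\[
\frac{p^2-1}{16}\cdot\frac nN=\frac n{16p^2}\le\frac t{1+\delta}.
\]
By Lemma~\ref{lem:tail}, this number is at least $t$ with probability at most $\exp(-\delta^2t/4)$. So the probability that $G[U]$ contains $K_{2,t}$ is at most
\[
N^2\exp(-\delta^2t/4)\le n^4\exp\bigl(-\delta^2(\log n)^2/4\bigr)\le n^{-2}.
\]
On the other hand,
\[
\mathbb E\,e(G[U])=\binom n2\frac{m(q+1)}{N-1}\ge\binom n2\frac mq
=(1-o(1))\frac{n^2}{8p}\ge\frac{1-o(1)}{2(1+3\delta)}\sqrt t\,n^{3/2}.
\]
The outcomes that contain $K_{2,t}$ contribute at most $1$ to this expectation. Thus some $G[U]$ is $K_{2,t}$-free and has at least $(\frac12-O(\delta))\sqrt t\,n^{3/2}$ edges. It is triangle-free because $G$ is. Since $\delta$ was arbitrary, the theorem follows.
\end{proof}

The upper bound in Proposition~\ref{prop:linear} comes from counting paths of length two whose ends lie in the same cluster of a regular partition. The same device appears in \cite{AKSV,CGZZ}.

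\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Fix $0<\delta<1$. For the lower bound, take a random balanced bipartite graph with edge probability $(1-\delta)\sqrt{2c}$. By Lemma~\ref{lem:tail} and a union bound, with probability $1-o(1)$ all its codegrees are less than $t$. With probability $1-o(1)$ it also has $(1-\delta+o(1))\sqrt{2c}\,n^2/4$ edges.

For the upper bound, let $H$ be a $\{C_3,K_{2,t}\}$-free graph on $n$ vertices, with $n$ large. We use the following standard consequence of Szemer\'edi's regularity lemma and the triangle counting lemma \cite{KS}. There are disjoint vertex sets $V_1,\ldots,V_\ell$ of a common size $L$, with $n/L$ bounded in terms of $\delta$, and a triangle-free graph $R$ on $\{1,\ldots,\ell\}$, such that all but $\delta n^2$ edges of $H$ join sets $V_i,V_j$ with $ij\in E(R)$.

Let $r_i$ be the degree of $i$ in $R$, and let $e_i$ be the number of edges from $V_i$ to the union of the sets $V_j$ with $ij\in E(R)$. By Cauchy--Schwarz and the codegree bound,
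\[
e_i^2\le r_iL\sum_{y\in V(H)}|N(y)\cap V_i|^2\le r_iL\,(tL^2+Ln).
\]
Mantel's theorem gives $\sum_ir_i\le\ell^2/2$, and so $\sum_i\sqrt{r_i}\le\ell^{3/2}/\sqrt2$. Since $\ell L\le n$,
\[
e(H)\le\frac12\sum_ie_i+\delta n^2\le\frac{n^{3/2}}{2\sqrt2}\sqrt{t+n/L}+\delta n^2.
\]
As $\sqrt t\,n^{3/2}\ge\sqrt c\,n^2$, letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Proofs of the applications}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
An edge inside either side of a copy of $K_{2,t}$ creates a triangle. So every copy of $K_{2,t}$ in a triangle-free graph is induced, and
\[
\ex(n,\{\text{ind-}K_{2,t},C_3\})=\ex(n,\{C_3,K_{2,t}\}).
\]
Now apply Theorem~\ref{thm:main}. The bounds of Theorem~\ref{thm:fixed} carry over in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pentagons}]
Let $H$ be a $\{C_3,K_{2,t}\}$-free graph on $n$ vertices with $P$ pentagons. A labelled pentagon $v_1\cdots v_5$ is determined by the vertex $v_1$, the ordered edge $v_3v_4$, a common neighbor of $v_1$ and $v_3$, and a common neighbor of $v_1$ and $v_4$. By Lemma~\ref{lem:KST},
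\[
10P\le n\cdot2e(H)\cdot(t-1)^2\le(1+o(1))(tn)^{5/2}.
\]

Now suppose that $H$ has average degree at least $\theta\sqrt{tn}$, where $\theta=1-o(1)$. Such graphs exist by Theorem~\ref{thm:main}. Let $A$ be the adjacency matrix of $H$, with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. By Lemma~\ref{lem:KST},
\[
\tr A^4=\sum_{x\ne z}\codeg(x,z)^2+\sum_xd(x)^2\le(t-1)^2n^2+tn^2\le(tn)^2.
\]
Since $\lambda_1\ge\theta\sqrt{tn}$, it follows that
\begin{equation}\label{eq:spectrum}
\sum_{i\ge2}\lambda_i^4\le(1-\theta^4)(tn)^2.
\end{equation}
In a triangle-free graph every closed walk of length five traverses a pentagon. Hence
\[
10P=\tr A^5\ge\lambda_1^5-\Bigl(\sum_{i\ge2}\lambda_i^4\Bigr)^{5/4}
\ge\bigl(\theta^5-(1-\theta^4)^{5/4}\bigr)(tn)^{5/2}=(1-o(1))(tn)^{5/2}.
\]

Finally, consider any bipartition of $V(H)$, and let $u\in\{\pm1\}^n$ be the corresponding vector. By \eqref{eq:spectrum} we have $|\lambda_n|=o(\sqrt{tn})$. So the number of edges between the two parts is
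\[
\frac{e(H)}2-\frac{u^{\mathsf T}Au}4\le\frac{e(H)}2+\frac{|\lambda_n|\,n}4=\Bigl(\frac12+o(1)\Bigr)e(H).\qedhere
\]
\end{proof}

\end{document}
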